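\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{{\bf A short proof of Hadwiger's conjecture for 3-arc graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The arcs of a digraph $D$ are the vertices of its 3-arc graph, in which $uv$ is joined to $xy$ when $u$ and $x$ are adjacent in $D$, $v\ne x$ and $y\ne u$. Wood, Xu and Zhou showed by a long case analysis that every 3-arc graph satisfies Hadwiger's conjecture. We give a short proof of their theorem.
\end{abstract}

\section{Introduction}

All graphs and digraphs here are finite and loopless. The {\em minors} of a graph $G$ are the graphs that arise from its subgraphs by edge contractions. The order of a largest complete minor of $G$ is its {\em Hadwiger number} $h(G)$. Hadwiger \cite{Had43} proposed in 1943 that this parameter bounds the chromatic number:

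\medskip

{\bf Hadwiger's Conjecture.} Every graph $G$ satisfies $h(G)\ge \chi(G)$.

\medskip

The inequality has an elementary proof when $\chi(G)\le 4$ \cite{Dir52,Had43}. With the help of the Four Colour Theorem it is known whenever $\chi(G)\le 6$ \cite{RST93}. A recent preprint \cite{OAI} gives counterexamples of large chromatic number, but the conjecture is true in several natural classes, among them line graphs \cite{rs04} and quasi-line graphs \cite{co08}. The earlier history is surveyed in \cite{Sey16}.

This paper concerns the class of 3-arc graphs. These were first used by Li, Praeger and Zhou \cite{LPZ} to study arc-transitive graphs, and their connectivity and colourings were later examined in \cite{KXZ,KZ}. We work with the version for digraphs, due to Knor, Xu and Zhou \cite{KXZ}. A digraph $D$ may have parallel and opposite arcs. We write $A(D)$ for its multiset of arcs and $uv$ for an arc with tail $u$ and head $v$. Two vertices are {\em adjacent} in $D$ if an arc joins them in either direction.

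\begin{definition}
{\em The {\em 3-arc graph} $X(D)$ of a digraph $D$ is the undirected graph on $A(D)$ in which $uv$ and $xy$ are joined exactly when $u$ and $x$ are adjacent in $D$, $v\ne x$ and $y\ne u$.}
\end{definition}

The 3-arc graph of an undirected graph is the special case in which every edge is read as two opposite arcs. We give a new proof of the following result of Wood, Xu and Zhou \cite{WXZ}.

\begin{theorem}
\label{main}
Every loopless digraph $D$ satisfies $h(X(D))\ge \chi(X(D))$.
\end{theorem}

The only earlier proof we know is that of \cite{WXZ}, and we keep its outline. Arcs are coloured by their tails, an averaging argument in a critical graph finds an arc $uv$ whose ends have large total out-degree, and the minor is made of two `nets' at $u$ and $v$ and one more branch set through $uv$. Lemmas \ref{clique} and \ref{net} below are variants of lemmas from that paper, and are proved here afresh.

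In the arXiv version of \cite{WXZ} the last step splits into eleven cases, largely because the two nets and the extra branch set compete for the same arcs. Two new steps replace all of these cases by one construction. First, we identify the vertices of out-degree $1$ before averaging, after which the two nets compete for at most one arc. Second, we find the extra branch set by taking two shortest paths in $X(D)$ itself, and it costs each net just two arcs.

Like \cite{WXZ}, we quote \cite{RST93} when $\chi(X(D))\le 6$. This is only a convenience: a closing remark shows how to prove Theorem \ref{main} without \cite{RST93} or the Four Colour Theorem.

\section{Preliminaries}

For a vertex $x$ of a digraph $D$, let $A_D(x)$ be the set of arcs with tail $x$, and let $d^+_D(x):=|A_D(x)|$. In an undirected graph $G$, the degree of $x$ is $d_G(x)$ and edges are written $\{x,y\}$. Two vertex sets are {\em adjacent} if an edge joins them. To exhibit a $K_t$-minor we give its {\em branch sets}: $t$ disjoint, pairwise adjacent vertex sets, each inducing a connected subgraph.

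\begin{lemma}
\label{clique}
If a digraph $D$ has $n\ge 5$ pairwise adjacent vertices, then $h(X(D))\ge n$.
\end{lemma}

\begin{proof}
Label these vertices by $\mathbb{Z}_n$, and for each pair $\{i,j\}$ choose an arc $[i,j]$ joining $i$ and $j$ in some direction. Arcs chosen for disjoint pairs are adjacent in $X(D)$. Since $n\ge5$, the $n$ sets $B_i:=\{[i,i+1],\,[i+2,i+4]\}$ are disjoint and connected. If $j\notin\{i-1,i,i+1\}$, then $[i,i+1]\in B_i$ is adjacent to $[j,j+1]\in B_j$. Also, $[i+2,i+4]\in B_i$ is adjacent to $[i+3,i+5]\in B_{i+1}$.
\end{proof}

Let $S$ and $T$ be disjoint vertex sets in a graph. We call them {\em almost joined} if each vertex of either set has at most one non-neighbour in the other. An {\em $(S,T)$-net} is a $K_{|S|}$-minor whose branch sets lie in $S\cup T$ and contain one vertex of $S$ each.

\begin{lemma}
\label{net}
Let $S$ and $T$ be almost joined, with $|T|\ge |S|-1$. There is an $(S,T)$-net if
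\begin{itemize}
\item[\rm (a)] $|T|\ge 3$; or
\item[\rm (b)] some vertex of $T$ is adjacent to all of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=\{t_1,\ldots,t_n\}$ and $t_{n+1}:=t_1$. Give the vertices of $S$ distinct labels from $s_0,\ldots,s_n$, using $s_j$ for the non-neighbour of $t_j$ if there is one. Then $s_i$ is adjacent to $t_j$ whenever $i\ne j$. For the labels in use, put $B_0:=\{s_0\}$ and $B_i:=\{s_i,t_{i+1}\}$ for $i\ge1$. The set $B_0$ is adjacent to all the others.

Suppose that $n\ge3$. Each $B_i$ is connected. For distinct $i,j\ge 1$, the congruences $i\equiv j+1$ and $j\equiv i+1 \pmod n$ cannot both hold, so $\{s_i,t_{j+1}\}$ or $\{s_j,t_{i+1}\}$ is an edge between $B_i$ and $B_j$. If $n\le 2$, we may assume by (b) that $t_1$ is adjacent to all of $S$. The edge $\{s_1,t_1\}$ then makes $B_1$ connected when $n=1$, and joins $B_1$ to $B_2$ when $n=2$.
\end{proof}

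A graph is {\em $k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable. Every graph of chromatic number at least $k$ has a $k$-critical subgraph. We use three textbook facts, the first two due to Dirac \cite{Dir52,Dir53} and the third a form of Brooks' Theorem \cite{Bro41}.

\begin{lemma}
\label{crit}
Let $H$ be a $k$-critical graph with $k\ge 4$. Then
\begin{itemize}
\item[\rm (a)] every vertex of $H$ has degree at least $k-1$;
\item[\rm (b)] $H-K$ is connected for every clique $K\ne V(H)$;
\item[\rm (c)] if $H$ is $(k-1)$-regular, then $H\cong K_k$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{main}}

Let $k:=\chi(X(D))$. By \cite{RST93} we may assume that $k\ge 7$, although only $k\ge5$ is needed before the last step. Parallel arcs are non-adjacent in $X(D)$ and have the same neighbours, so we may also assume that $D$ has none.

Define a graph $G$ on $V(D)$ by joining $x$ and $y$ if they are adjacent in $D$ and
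\begin{equation}
\label{eq:edge}
\text{$D$ has an arc from $x$ not to $y$, and an arc from $y$ not to $x$.}
\end{equation}
Adjacent vertices of $X(D)$ have tails that are adjacent in $G$, so $\chi(G)\ge k$. Let $H$ be a $k$-critical subgraph of $G$. By Lemma \ref{clique} we may assume that $H$ contains no $K_k$.

Call a vertex $x$ of $H$ {\em thin} if $d^+_D(x)=1$, and {\em thick} if $d^+_D(x)\ge 2$. By (\ref{eq:edge}), every vertex of $H$ is one or the other. Suppose that $x$ is thin and $\{x,y\}\in E(H)$. By (\ref{eq:edge}), the only arc from $x$ does not go to $y$. Hence $yx\in A(D)$, and by (\ref{eq:edge}) again $y$ is thick. In particular, the thin vertices are independent in $H$.

\bigskip

{\bf Claim 1.} There are an arc $uv$ of $D$ with $\{u,v\}\in E(H)$, and sets $A\subseteq A_D(u)-\{uv\}$ and $B\subseteq A_D(v)-\{vu\}$, such that
\begin{itemize}
\item[(a)] each of $u$ and $v$ has at least $k-2$ thick neighbours in $H$;
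\item[(b)] $|A|+|B|=k-1$ and $2\le |A|,|B|\le k-3$.
\end{itemize}

{\em Proof.} Identify all thin vertices of $H$ (if there are any) to one vertex $z$, and discard repeated edges. This does not lower the chromatic number, so the resulting graph has a $k$-critical subgraph $J$. Note that $J-z$ is a subgraph of $H$ whose vertices are thick. By Lemma \ref{crit}(a), each of them has at least $k-2$ neighbours in $J-z$. Thus (a) holds whenever $u$ and $v$ lie in $J-z$.

Form an orientation $F$ of $J$ as follows. Edges at $z$ are directed towards $z$. Every other edge takes the direction of an arc of $D$; if both directions are available, we choose an arc $xy$ with $d^+_D(x)\le d^+_D(y)$. An arc $xz$ of $F$ represents an arc of $D$ from $x$ to a thin vertex. So the arcs of $F$ leaving any vertex $x\ne z$ represent distinct members of $A_D(x)$.

Suppose first that $d^+_F(u)\ge k-2$ for some $u$, and take $uv\in A(F)$ with $v\ne z$. If $vu\notin A(D)$, then $A_D(v)-\{vu\}$ has at least two arcs because $v$ is thick. If $vu\in A(D)$, the same is true because $d^+_D(v)\ge d^+_D(u)\ge 3$. So we can take $|A|=k-3$ and $|B|=2$.

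Now assume that all out-degrees in $F$ are at most $k-3$. Suppose that $d^+_F(u)+d^+_F(v)\ge k$ for some $uv\in A(F)$. Both terms are then at least $3$, so $u,v\ne z$. We can take $|A|=d^+_F(u)-1$ and $|B|=k-d^+_F(u)$.

If there is no such arc, then Lemma \ref{crit}(a) gives
\[
(k-1)|A(F)|\ \ge \sum_{xy\in A(F)}\big(d^+_F(x)+d^+_F(y)\big)\ =\sum_{x\in V(J)} d^+_F(x)\,d_J(x)\ \ge\ (k-1)|A(F)|,
\]
and equality holds throughout. Thus $d^+_F(x)+d^+_F(y)=k-1$ for every arc $xy$ of $F$, so all out-degrees in $F$ are at least $2$. It follows that $z\notin V(J)$ and, from the last equality, that $J$ is $(k-1)$-regular. By Lemma \ref{crit}(c), $J$ is a copy of $K_k$ in $H$, a contradiction. \qed

\bigskip

Fix $u,v,A,B$ as in Claim 1. Every arc of $A$ is adjacent in $X(D)$ to every arc of $B$. Choose a set $N_1$ of $k-2$ neighbours of $u$ in $H-v$, and a set $N_2$ of $k-2$ neighbours of $v$ in $H-u$, each containing at most one thin vertex. This is possible by Claim 1(a) and Lemma \ref{crit}(a).

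Using (\ref{eq:edge}), choose for each $x\in N_1$ an arc $\sigma_x\in A_D(x)-\{xu\}$, and for each $y\in N_2$ an arc $\pi_y\in A_D(y)-\{yv\}$. If $x\in N_1\cap N_2$ is thick, we arrange that $\sigma_x\ne\pi_x$: any two arcs from $x$ will serve, in one order or the other. Put
\[
\Sigma:=\{\sigma_x : x\in N_1\},\qquad \Pi:=\{\pi_y : y\in N_2\}.
\]
Then $|\Sigma|=|\Pi|=k-2$ and $|\Sigma\cap\Pi|\le 1$. The arc $\sigma_x$ is adjacent to every arc from $u$ other than $ux$. Hence $\Sigma$ is almost joined to $A$, and $uv$ is adjacent to all of $\Sigma$. Likewise, $\Pi$ is almost joined to $B$.

Let $Y$ be the subgraph of $X(D)$ induced by $uv$ and all arcs with tail in $V(H)-\{u,v\}$. It contains $\Sigma\cup\Pi$ and is disjoint from $A\cup B$. The next claim parallels the fact that connected graphs of minimum degree at least $3$ have connected 3-arc graphs \cite{KZ}.

\bigskip

{\bf Claim 2.} $Y$ is connected.

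\medskip

{\em Proof.} For each edge $\{p,r\}$ of $H-v$, the graph $Y$ contains an arc $e(p,r)$ from $p$ whose head is not $r$. This follows from (\ref{eq:edge}) if $p\ne u$, and we take $e(u,r):=uv$. The arcs $e(p,r)$ and $e(r,p)$ are adjacent. Since $H-v$ is connected by Lemma \ref{crit}(b), it remains to link any two arcs $pq$ and $pq'$ of $Y$ with the same tail. As $d_H(p)\ge4$, the vertex $p$ has a neighbour $r\notin\{q,q',v\}$ in $H$, and $e(r,p)$ is adjacent to both arcs. \qed

\bigskip

{\bf Claim 3.} $Y$ has a connected vertex set $P$ with $|P\cap\Sigma|=|P\cap\Pi|=2$ and $\Sigma\cap\Pi\subseteq P$.

\medskip

{\em Proof.} Choose two members of $\Pi$ that are nearest to $uv$ in $Y$. If $\Sigma\cap\Pi$ has a member, it is at distance $1$ from $uv$, and we take it as one of the two. Join $uv$ to each of the two by a shortest path in $Y$, and let $P$ be the set of vertices on these paths. By our choice, $P$ contains no third member of $\Pi$. Each path contains only one neighbour of $uv$, so $|P\cap\Sigma|\le 2$. Now add members of $\Sigma$ to $P$ until $|P\cap \Sigma|=2$. The added arcs are adjacent to $uv$ and are not in $\Pi$. \qed

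\bigskip

The sets $\Sigma-P$ and $\Pi-P$ are disjoint, and each has $k-4\ge3$ members. Since $|A|,|B|\le k-3$, Lemma \ref{net}(a) gives an $(A,\Sigma-P)$-net and a $(B,\Pi-P)$-net. These nets are disjoint from each other and from $P$. Every branch set of the first is adjacent to every branch set of the second, because $A$ is completely joined to $B$. Finally, each arc of $A$ is adjacent to one of the two arcs of $P\cap\Sigma$, and each arc of $B$ is adjacent to one of the two arcs of $P\cap\Pi$. So the two nets together with $P$ form a complete minor of $X(D)$ of order $|A|+|B|+1=k$. This proves Theorem \ref{main}. \qed

\bigskip

{\bf Remark.} The appeal to \cite{RST93} can be replaced by the elementary result for $k\le4$ \cite{Dir52,Had43} and the following argument for $k\in\{5,6\}$. Everything up to and including Claim 3 still holds, and we aim to use Lemma \ref{net}(b) in the last step.

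If $\Sigma\cap\Pi$ has a member, its tail $w$ is thin, so $uw,vw\in A(D)$ and we may assume that $uw\in A$ and $vw\in B$. Since $|A|,|B|\le k-3$, there are $x\in N_1$ and $y\in N_2$ with $ux\notin A$ and $vy\notin B$. Then $\sigma_x$ is adjacent to all of $A$, $\pi_y$ is adjacent to all of $B$, and neither lies in $\Sigma\cap\Pi$.

\medskip

{\bf Case 1.} $ux\in A(D)$ or $vy\in A(D)$: If $ux\in A(D)$, Lemma \ref{net} gives an $(A\cup\{ux\},\Sigma)$-net and a $(B,\Pi-\Sigma)$-net, which together form a $K_k$-minor. The other alternative is symmetric.

\medskip

{\bf Case 2.} Otherwise $xu,yv\in A(D)$: If $x=y$, take $\pi_x:=xu$, and choose $\sigma_x\ne xv$ unless $A_D(x)=\{xu,xv\}$. It suffices to show that $Y':=Y-\{\sigma_x,\pi_y\}$ is connected. Indeed, the proof of Claim 3, carried out in $Y'$, then gives a set $P$ avoiding $\sigma_x$ and $\pi_y$, and Lemma \ref{net}(b) supplies both nets.

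Let $K:=\{u,v,x\}$ if $x=y$ and $A_D(x)=\{xu,xv\}$, and let $K:=\{u,v\}$ otherwise. Then $H-K$ is connected by Lemma \ref{crit}(b), and contains the tail of every arc of $Y'$ except $uv$. For each edge $\{p,r\}$ of $H-K$ we can choose $e(p,r)$ in $Y'$, because $Y'$ contains $pu$ or $pv$ when $p\in\{x,y\}$. Two arcs $pq,pq'$ of $Y'$ are linked through $e(r,p)$ as in Claim 2, unless the neighbour $r$ used there is $x$ and $x\in K$. But if $p$ is adjacent to $x\in K$, then $px$ lies in $Y'$, and it is enough to link every other arc from $p$ to $px$; here $q'=x$, so $r\ne x$. Since $uv$ has a neighbour in $\Sigma-\{\sigma_x\}$, the graph $Y'$ is connected. \qed

\end{document}
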